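# A Short Proof of Afshani's Lower Bound for Semigroup Orthogonal Range Searching

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2019, Afshani proved the trade-off $mQ=\Omega(n(\log n\log\log n)^{d-1})$ between the storage $m$ and the query bound $Q$ for semigroup orthogonal range searching on $n$ well-distributed points in $\mathbb R^d$. We give a short, self-contained proof. It consists of a one-dimensional calculation, an estimate for a single stored sum, and linearity of expectation. The argument gives $mQ=\Omega(n(\log m\log\log m)^{d-1})$ for every $m\ge3$, which is Afshani's bound whenever $m\ge n^{\Omega(1)}$. A short version of his upper bound shows that this is exactly the range in which the bound with $\log n$ is true.

## 1 Introduction

In semigroup orthogonal range searching, each of $n$ points in $\mathbb R^d$ carries a weight from a commutative semigroup, and a query asks for the total weight in an axis-parallel box. Subtraction is not available, so the answer has to be assembled from input weights and precomputed sums. The *storage* $m$ counts the precomputed sums, excluding the input weights. The *query bound* $Q$ is the largest number of terms that a query needs.

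### 1.1 The Previous Results

Yao [7] showed that in one dimension, linear storage forces a query bound that grows like the inverse Ackermann function. In $d$ dimensions, Chazelle [4] proved $Q=\Omega((\log n/\log(2S/n))^{d-1})$, where $S=n+m$. His bound already holds for dominance queries, and it is tight once $S/n$ is a large enough power of $\log n$.

Afshani [1] showed that Chazelle's bound is not tight for linear storage. For well-distributed points and $(2d-1)$-sided queries he proved
$$mQ=\Omega\big(n(\log n\log\log n)^{d-1}\big),\tag{1}$$
and he gave a matching linear-storage structure for idempotent semigroups. His proof places the stored sums in $d-1$ binary trees and splits a random query into subproblems. For each subproblem, the sums are enlarged, sorted into $2^{d-1}$ classes, and controlled by two potential functions. Since one sum can serve many subproblems, a further charging argument glues the estimates together. We know of no other proof of (1).

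### 1.2 Our Results

We prove (1) for the same point sets and queries, in the same model, and without using any earlier lower bound.

The statement in [1] does not restrict $m$, but some restriction is needed because $Q\le n$ always holds. Theorem 1 therefore gives a bound valid for all $m\ge 3$, which contains (1) for all $m\ge n^{\Omega(1)}$. Theorem 2 shows that (1) is false when $m=n^{o(1)}$, so no case of the original theorem is lost. The proof of Theorem 1 is all in Section 3 and does not depend on Theorem 2.

**What is borrowed.** The general plan is to mark points near the boundary of a random query and to bound the help that one stored sum can give with them. It goes back to Chazelle [3, 4]; see also Arya, Mount and Xia [2]. From [1] we take the idea of choosing the scale of each side of the query at random. We also take the harmonic profile of the marked region, which is the source of the $\log\log$ factors.

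**What is new.** We describe the marked region by one product of explicit weight functions, so the expectations factor over the coordinates. This replaces the trees, the classes and the potentials. We also treat the region as a whole: the marked points of any one sum fit into a *constant* number of small boxes. Conceding one point in each box replaces the subproblems and the gluing.

## 2 Preliminaries

**The Model of Computation.** We use the model of [1, 4]. A data structure for a point set $P$ is a family of subsets of $P$, called *sums*. Singletons are free, and the storage is the number of other sums. A query $q$ is answered by writing $P\cap q$ as a union of sums, which may overlap. Its cost is the least number of sums in such a union, and $Q$ is the maximum cost of a query. Allowing overlaps only strengthens a lower bound, which thus applies to idempotent semigroups too.

**Definitions and Notations.** The dimension $d\ge2$ is a constant, and $k=d-1$. The index $i$ always runs over $1,\dots,k$. A *$(2d-1)$-sided query* is a box $I_1\times\dots\times I_k\times(-\infty,y]$, where the $I_i$ are closed intervals.

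A *well-distributed* set $P$ of $n$ points, as defined in [1], lies in $[0,1]^d$, and any axis-parallel box holding $t\ge2$ of its points has volume at least $\varepsilon t/n$. Here $\varepsilon>0$ depends only on $d$, and we may assume $\varepsilon\le1$. We need only the following consequence:
$$\text{a box of volume } v \text{ contains at most } 1+nv/\varepsilon \text{ points of } P.\tag{W}$$
Hidden constants depend only on $d$ and $\varepsilon$.

## 3 The Lower Bound

**Theorem 1.** *Let $P$ be a well-distributed set of $n$ points in $\mathbb R^d$, and let $m\ge3$. If a data structure with storage at most $m$ answers all $(2d-1)$-sided queries with query bound $Q$, then*
$$mQ=\Omega\big(n(\log m\log\log m)^{d-1}\big).$$
*In particular, (1) holds for all $m\ge n^{\gamma}$, for any constant $\gamma>0$.*

### 3.1 Definitions and Set-up

We may assume $m\ge e^{9d}$, since smaller values follow from the case $m=\lceil e^{9d}\rceil$ by adjusting the hidden constant. Define two constants and two parameters:
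$$K=(4d)^k,\qquad C=\int_0^\infty(2r+2)^k e^{(1-r)/2}\,dr,\qquad h=\frac{\ln m}{3d},\qquad \lambda=\frac{\varepsilon h^k}{2KCm}.$$
Then $h\ge3$ and $1\le C<\infty$, and
$$\lambda e^{2hk}\le e^{3hk}/m\le1.\tag{2}$$

**A random weighted interval.** Choose $b\in[0,2]$ and $\ell\in[0,h]$ uniformly and independently. Define an interval $I$ and a weight $\phi$ on it by
$$I=\{\,b-e^{-\ell-j}:1\le j\le h\,\},\qquad \phi(b-e^{-\ell-j})=\frac{e^{\ell+j}}{j}.$$
Set $\phi=0$ outside $I$. Note that $\phi\le e^{2h}$ everywhere.

**Lemma 1.** *Let $x\in[0,1]$ and $\Delta\ge0$, and let $J=[x-\Delta,x]$.*

1. $\mathbb E[\phi(x)]=\dfrac{\ln h}{2}$.
2. $\mathbb E\big[\mathbf 1_{J\subseteq I}\;\phi(x)^2\min(\Delta,b-x)\big]\le\dfrac{\ln h}{2h}$.
3. *If $x,x'\in I$ and $b-x'=(b-x)e^{a}$ with $a\ge0$, then $\phi(x')\le(1+a)e^{-a}\phi(x)$.*

*Proof.* For fixed $\ell$, we have $x\in I$ exactly when $b=x+e^{-\ell-j}$ for some $j\in[1,h]$. All these values of $b$ lie in $[0,2]$, and the substitution gives $\phi(x)\,|db|=dj/j$. Hence, for every random variable $f\ge0$,
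$$\mathbb E[\phi(x)f]=\frac1{2h}\int_1^h\Big(\int_0^h f\,d\ell\Big)\frac{dj}{j}.\tag{3}$$
Taking $f=1$ proves part 1.

For part 2, we may assume $\Delta>0$. Take
$$f=\mathbf 1_{J\subseteq I}\,\phi(x)\min(\Delta,b-x)=\mathbf 1_{J\subseteq I}\,\frac{\min(e^{t},1)}{j},\qquad\text{where } t=\ell+j+\ln\Delta .$$
If $J\subseteq I$, then $\Delta\le e^{-\ell-1}$, that is, $t\le j-1$. So the inner integral in (3) is at most
$$\frac1j\int_{-\infty}^{j-1}\min(e^t,1)\,dt=1,$$
and part 2 follows.

For part 3, let $x=b-e^{-\ell-j}$. Then $x'=b-e^{-\ell-(j-a)}$ with $j-a\ge1$. Thus $\phi(x')/\phi(x)=e^{-a}\,j/(j-a)\le(1+a)e^{-a}$. ∎

**The difficult query.** Take $k$ independent copies $(b_i,\ell_i,I_i,\phi_i)$ of this construction, and an independent uniform $y\in[0,2]$. The query is
$$q=I_1\times\dots\times I_k\times(-\infty,y].$$
It may extend beyond the unit cube; clipping it would not change $P\cap q$. Its *fringe* is the set
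$$F=\Big\{p\in P\cap q:\ y-p_d\le\lambda\prod_i\phi_i(p_i)\Big\}.$$

Fix $p\in P$ and condition on all $b_i$ and $\ell_i$. By (2), the interval $[p_d,\,p_d+\lambda\prod_i\phi_i(p_i)]$ lies in $[0,2]$, so $p\in F$ with probability $\frac\lambda2\prod_i\phi_i(p_i)$. Independence and Lemma 1(1) now give
$$\mathbb E|F|=\frac{n\lambda}{2}\Big(\frac{\ln h}{2}\Big)^k.\tag{4}$$

### 3.2 The Main Lemma

We let each sum cover $K$ fringe points for free and count the rest. The *excess* of a nonempty set $s\subseteq P$ is
$$X_s=\mathbf 1_{s\subseteq q}\,\max\big(|s\cap F|-K,\ 0\big).$$

**Lemma 2 (Main Lemma).** *For every nonempty $s\subseteq P$,*
$$\mathbb E[X_s]\le\frac{KCn\lambda^2}{2\varepsilon}\Big(\frac{\ln h}{2h}\Big)^k.$$

The bound is quadratic in $\lambda$, whereas (4) is linear. One factor $\lambda$ comes from the thickness of the fringe. The other appears because $s$ reaches the fringe only when the top of $q$ is just above the top of $s$.

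*Proof.* Let $J_i=[x_i-\Delta_i,x_i]$ be the smallest interval containing the $i$-th coordinates of the points of $s$, and let $z$ be their largest $d$-th coordinate. Then $s\subseteq q$ if and only if $y\ge z$ and $J_i\subseteq I_i$ for all $i$. Fix all $b_i$ and $\ell_i$ so that $J_i\subseteq I_i$ for all $i$, and put
$$M=\prod_i\phi_i(x_i),\qquad \mu_i=\min(\Delta_i,\,b_i-x_i),\qquad \mu=\prod_i\mu_i.$$

**Locating the fringe points.** Fix $y>z$ and define $r\in\mathbb R$ by $y-z=\lambda Me^{-r}$. For $p\in s\cap F$, define $a_i\ge0$ by $b_i-p_i=(b_i-x_i)e^{a_i}$. By the definition of $F$ and Lemma 1(3),
$$\lambda Me^{-r}\ \le\ y-p_d\ \le\ \lambda M\prod_i(1+a_i)e^{-a_i}.\tag{5}$$
Each factor $(1+a_i)e^{-a_i}$ is at most $1$, so $s\cap F$ is empty unless $r\ge0$. Assume $r\ge0$ and put $R=2r+2$. By (5), each factor is also at least $e^{-r}$. Therefore
$$a_i\le r+\ln(1+a_i)\le r+\frac{1+a_i}{2},\qquad\text{that is,}\qquad 1+a_i\le R.$$

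**Covering them by $K$ boxes.** Cut $[0,R)^k$ into $K$ equal cubes of side $\sigma=R/(4d)$. Consider the points $p\in s\cap F$ whose vector $(a_1,\dots,a_k)$ lies in one cube $\prod_i[\alpha_i,\alpha_i+\sigma)$. They satisfy
$$0\le x_i-p_i\le\min\big(\Delta_i,\,(b_i-x_i)e^{a_i}\big)\le\mu_i\,e^{\alpha_i+\sigma},$$
and, by (5),
$$0\le y-p_d\le\lambda MR^k\prod_i e^{-\alpha_i}.$$
The $\alpha_i$ cancel when these side lengths are multiplied. So the points lie in a box of volume $\lambda M\mu R^ke^{k\sigma}\le\lambda M\mu R^ke^{R/4}$. Applying (W) to each of the $K$ boxes gives
$$X_s\le\frac{Kn}{\varepsilon}\,\lambda M\mu\,(2r+2)^ke^{(r+1)/2}.$$

**Averaging.** The variable $y$ has density $1/2$, and $|dy|=\lambda Me^{-r}\,dr$. Integrating over $r\ge0$ yields
$$\mathbb E_y[X_s]\le\frac{KCn\lambda^2}{2\varepsilon}\,M^2\mu .$$
If some $J_i\not\subseteq I_i$, then $X_s=0$. Hence, for every choice of the $b_i$ and $\ell_i$,
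$$\mathbb E_y[X_s]\le\frac{KCn\lambda^2}{2\varepsilon}\prod_i\mathbf 1_{J_i\subseteq I_i}\,\phi_i(x_i)^2\min(\Delta_i,\,b_i-x_i).$$
The $k$ factors are independent, and by Lemma 1(2) each has expectation at most $(\ln h)/(2h)$. ∎

### 3.3 The Lower Bound Proof

*Proof of Theorem 1.* The fringe is covered by at most $Q$ sums contained in $q$. Each such sum $s$ covers at most $K+X_s$ fringe points, and singletons have no excess. Therefore
$$|F|\le KQ+\sum_s X_s,$$
where $s$ ranges over the at most $m$ stored sums that are not singletons. Take expectations. By (4), Lemma 2 and the choice of $\lambda$,
$$KQ\ \ge\ \frac{n\lambda}{2}\Big(\frac{\ln h}{2}\Big)^k\Big(1-\frac{KCm\lambda}{\varepsilon h^k}\Big)=\frac{n\lambda}{4}\Big(\frac{\ln h}{2}\Big)^k.$$
Substituting for $\lambda$ gives
$$mQ\ \ge\ \frac{\varepsilon}{2^{d+2}K^2C}\;n\,(h\ln h)^{d-1}.$$
Since $h=(\ln m)/(3d)\ge3$, this proves the theorem. ∎

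## 4 The Upper Bound

This section only serves to show that $\log m$ cannot be replaced by $\log n$ in Theorem 1 when $m=n^{o(1)}$. The construction adapts the one in [1], where the widths of the stored boxes are also treated as extra coordinates of an evenly spread point set. We use one known fact.

**Lemma 3** ([5, Theorem 3]; see also [6]). *For every $D\ge2$ there is a constant $c_D$ such that, for every $N\ge1$, some set of $N$ points in $[0,1]^D$ meets every axis-parallel box in $[0,1]^D$ of volume at least $c_D/N$.*

**Theorem 2.** *Let $P$ be a well-distributed set of $n$ points in $\mathbb R^d$, and let $3\le m\le n$. There is a data structure with storage at most $m$ that answers $(2d-1)$-sided queries, with overlaps allowed, with*
$$Q=O\big(\tfrac nm(\log m\log\log m)^{d-1}\big).$$

*Proof.* If $m<2^k$, singletons suffice. Otherwise, in this proof let $h=\lceil\log_2m\rceil$. By Lemma 3 and scaling, there is a set of $\lfloor m/2^k\rfloor$ triples
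$$(x,\ell,z)\in[0,1]^k\times[0,2h]^k\times[0,1]$$
that meets every box in this domain of volume at least $v$, for some $v=O(h^k/m)$. For each triple, store the $2^k$ sums $P\cap(J_1\times\dots\times J_k\times(-\infty,z])$, where each $J_i$ is $[x_i-2^{-\ell_i},x_i]$ or $[x_i,x_i+2^{-\ell_i}]$.

Consider a query, clipped so that $I_i\subseteq[0,1]$ and $y\in[0,1]$. If some $I_i$ is shorter than $2^{-h}$, then by (W) the query holds $O(n/m)$ points, and we use singletons.

Otherwise, cut each side $I=[b-w,b]$ into pieces. For $j=1,\dots,h$, the two *pieces of rank $j$* are $U=[b-w2^{-j},\,b-w2^{-j-1}]$ and its mirror image about the midpoint of $I$. The pieces miss only two end intervals of length at most $1/m$. The $O(n/m)$ query points with a coordinate in an end interval are covered by singletons.

For the piece $U$ above, we have $U\subseteq[x-2^{-\ell},x]\subseteq I$ whenever
$$b-w2^{-j-1}\le x\le b\qquad\text{and}\qquad w2^{-j}\le2^{-\ell}\le3w/4.$$
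These pairs $(x,\ell)$ form a rectangle in $[0,1]\times[0,2h]$ of area $|U|\,(j-\log_2\frac43)\ge|U|\,j/2$. The mirror piece is handled symmetrically.

Now take a column $U_1\times\dots\times U_k\times(-\infty,y]$ whose pieces have ranks $j_1,\dots,j_k$, and let $\beta=v/\prod_i(|U_i|\,j_i/2)$. If $\beta\le y$, the product of the $k$ rectangles with $[y-\beta,y]$ contains one of the triples. One of the sums stored for that triple lies in the query and covers the column up to height $y-\beta$. If $\beta>y$, there are no points up to that height.

In both cases, the remaining points of the column lie in a box of volume $2^kv/\prod_ij_i$, and we cover them by singletons. Summing (W) over all $(2h)^k$ columns gives
$$Q=O\Big(\frac nm+h^k+nv\Big(\sum_{j=1}^h\frac1j\Big)^k\Big)=O\Big(\frac nm(h\log h)^k\Big).\qquad∎$$

If $m=n^{o(1)}$, this structure has $mQ=o(n(\log n\log\log n)^{d-1})$, so (1) fails.

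## 5 Conclusions

For well-distributed points, $(2d-1)$-sided queries and $3\le m\le n$, the optimal query bound with overlaps allowed is $\Theta(\frac nm(\log m\log\log m)^{d-1})$. The lower bound uses no property of the points in the unit cube other than (W). The proof also applies unchanged to the expected cost of the random query of Section 3.1.

The two questions raised in [1] are not addressed here. One is whether idempotence gives better data structures for arbitrary point sets. The other is whether forbidding overlaps gives a stronger lower bound.
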